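# Ultimate Precision of Collisional Thermometry and a Sharp Threshold for Entangled Ancillas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A collisional thermometer is a qubit immersed in a thermal bath and read out by a stream of ancillas. Numerical optimisation over blocks of one or two qubit ancillas showed that it can beat the thermal Cramér-Rao bound, and found no gain from initial entanglement [Shu et al., arXiv:2008.09319]. Here we treat blocks of any size analytically. We give in closed form the largest Fisher information per collision allowed by any interaction, ancilla state and measurement, and the exact region in which ground-state ancillas attain it. Outside that region we prove a sharp threshold for qubit ancillas under a full energy exchange. If an explicit coherent information is positive, random graph states attain the limit, while every separable stream falls short by a constant per ancilla. If it is negative, every stream falls short, however it is entangled.

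## I. Introduction

A probe that has equilibrated with its sample obeys the thermal Cramér-Rao bound. A probe kept out of equilibrium can do better, because its relaxation rate also depends on temperature. Collisional thermometry [1] exploits this by letting ancillas collide repeatedly with a system coupled to the bath. Shu, Seah and Scarani [2] optimised the ancilla state numerically for blocks of size $b=1,2$ under a full energy exchange. They found the ground state nearly optimal for a single ancilla, and product states optimal for pairs. Later work added random waiting times [3], Bayesian estimation [4] and layers of ancillas [5].

Two upper bounds are known. Sekatski and Perarnau-Llobet [6] bounded the Fisher information per unit time, and saturating their bound takes arbitrarily frequent interventions. Kurdziałek, Albarelli and Demkowicz-Dobrzański [7] computed numerical bounds for a partial exchange at finite waiting time. Comparing these with streams in which each ancilla has a noiseless partner qubit, they found evidence that entanglement along the stream helps little. General channel estimation theory also attains its limits with noiseless partners [8–10], or else with fast error correction [11]. Neither resource is available in the model of Ref. [2], where each incoming qubit is itself exposed to the bath.

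In this paper we find the ultimate limit at every temperature and waiting time (Sec. III), and determine when the model of Ref. [2] reaches it (Sec. IV). The first step uses the standard purification method [8,9], and what it adds is the closed form. The second step is our main result: entanglement within the stream can replace the noiseless partners when a coherent information is positive, and cannot when it is negative. Entangled probes have been studied before for generalized amplitude damping [12] and for depolarizing noise [13], and private or coherent information has been used to certify nonzero sensitivity in distributed phase sensing [14]. We know of no earlier threshold of the present kind.

## II. Framework

### A. Collisional model

The system is a qubit with levels $|g\rangle,|e\rangle$. Between collisions it evolves for a time $0<\tau_{SE}<\infty$ under

$$\frac{d\rho}{dt}=\gamma(\bar n+1)\mathcal D[\sigma^-]\rho+\gamma\bar n\,\mathcal D[\sigma^+]\rho ,\tag{1}$$

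where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $\bar n>0$ is the bath occupation at temperature $T$. We call one such period a *contact*. Put $\Gamma=\gamma(2\bar n+1)\tau_{SE}$ and $\eta=e^{-\Gamma}$. The map $\mathcal E$ of one contact multiplies coherences by $\sqrt\eta$. It causes the transitions $g\to e$ and $e\to g$ with respective probabilities

$$p=\frac{\bar n(1-\eta)}{2\bar n+1},\qquad q=\frac{(\bar n+1)(1-\eta)}{2\bar n+1}.\tag{2}$$

We write $u=1-p$ and $v=1-q$, so that $u>v$ and $uv=pq+\eta$.

A *run* of length $N$ starts from a $T$-independent state of the system and the ancillas. It consists of $N$ contacts, separated by arbitrary $T$-independent operations, and ends with a joint measurement. This covers all interactions, ancilla dimensions, block sizes and feedback schemes. As in Ref. [2], the resource counted is the number of collisions.

### B. Fisher information

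A dot denotes $\partial/\partial\bar n$. All Fisher informations refer to $\bar n$, and multiplying by $(\partial\bar n/\partial T)^2$ converts them to $T$. The thermal benchmark is

$$\mathcal F^{\rm th}=\frac1{\bar n(\bar n+1)(2\bar n+1)^2}.\tag{3}$$

The quantum Fisher information (QFI) of a state $\rho$ is $\mathcal F=\max_L[2\operatorname{tr}\dot\rho L-\operatorname{tr}\rho L^2]$, with $L$ Hermitian [15]. If $\Psi$ purifies $\rho$, expanding the square shows that

$$4\|\dot\Psi\|^2-\mathcal F=\min_L\|L\Psi-2\dot\Psi\|^2 .\tag{4}$$

Here $L$ acts only on the measured systems.

Our results are expressed through

$$\mathcal F^g=\frac{\dot p^2}{pu},\qquad \mathcal F^e=\frac{\dot q^2}{qv},\qquad D=\mathcal F^g-\mathcal F^e,\qquad J=\frac{\dot\eta^2}{\eta}.\tag{5}$$

The first two are the QFIs of one contact started from $|g\rangle$ and from $|e\rangle$. Explicitly,

$$\begin{aligned}
\frac{\mathcal F^g}{\mathcal F^{\rm th}}&=\frac{(1-\eta+2\bar n\Gamma\eta)^2}{(1-\eta)\left(1+\frac{\bar n}{\bar n+1}\eta\right)},\qquad
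\frac{\mathcal F^e}{\mathcal F^{\rm th}}=\frac{(1-\eta-2(\bar n+1)\Gamma\eta)^2}{(1-\eta)\left(1+\frac{\bar n+1}{\bar n}\eta\right)},\\
\frac{J}{\mathcal F^{\rm th}}&=4\bar n(\bar n+1)\Gamma^2\eta .
\end{aligned}\tag{6}$$

We always have $D>0$. Indeed, $p+q=1-\eta$ increases with $\bar n$, while $q-p=\gamma\tau_{SE}(1-e^{-\Gamma})/\Gamma$ decreases, so $\dot p>|\dot q|$. Moreover $qv-pu=(q-p)\eta>0$.

## III. Arbitrary interactions

Define

$$x=\max\left\{0,\ \frac{u-\sqrt{uv\,[1+(u-v)D/J]}}{u-v}\right\},\qquad
\mathcal F^\star=\mathcal F^g+\frac{Jx^2}{u}.\tag{7}$$

Then $0\le x<1$, and $x>0$ exactly when $J>vD$. We prove the following in Appendix A.

**Result 1.** *Every run of length $N$ has QFI at most $N\mathcal F^\star$. Equality holds for every $N$ if each ancilla consists of two qubits $Q,R$ in the state*

$$|\phi\rangle=\sqrt{1-x}\,|gg\rangle+\sqrt x\,|ee\rangle\tag{8}$$

*and each collision swaps $Q$ with the system. Swapping in ground-state qubits is optimal if and only if $J\le vD$.*

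As usual in local estimation, $x$ is chosen at the working temperature and held fixed when differentiating. If the system starts in a $T$-dependent state, such as the steady state used in Ref. [2], the bound increases only by the QFI of that state. The limit per collision is therefore unchanged.

The thermal Cramér-Rao bound can thus be beaten by some run if and only if $\mathcal F^\star>\mathcal F^{\rm th}$. At fixed $\gamma\tau_{SE}$ and $\bar n\to0$, the product $vD$ diverges while $J$ stays bounded. Ground-state ancillas then become exactly optimal, and $\mathcal F^\star/\mathcal F^{\rm th}\to1-e^{-\gamma\tau_{SE}}<1$. No other interaction or ancilla state can remove the low-temperature failure observed in Ref. [2].

At fixed $\Gamma$ and $\bar n\to\infty$, Eqs. (6) and (7) give $x\to\frac12$ and

$$\frac{\mathcal F^g}{\bar n^2\mathcal F^{\rm th}}\to\frac{4\Gamma^2}{e^{2\Gamma}-1},\qquad
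\frac{\mathcal F^\star}{\bar n^2\mathcal F^{\rm th}}\to\frac{2\Gamma^2}{e^{\Gamma}-1}.\tag{9}$$

The maxima over $\Gamma$ are about $0.648$ and $1.295$, and they differ by exactly a factor of two. The bound of Ref. [6] reads $\gamma\tau_{SE}/\bar n$ per contact. In the same limit it exceeds $\mathcal F^\star$ by the factor $(e^\Gamma-1)/\Gamma$.

## IV. Exchange interaction

### A. Qubit streams

We now return to single-qubit ancillas. By a *full exchange* we mean a collision unitary $\mathrm{SWAP}\cdot W$, with $W$ diagonal in the energy basis. The interaction $\hbar g(\sigma^+_S\sigma^-_A+\mathrm{h.c.})$ at $g\tau_{SA}=\pi/2$, used in Ref. [2], has this form. Its $W$ contains a controlled-$Z$ gate, so the stream does not simply undergo $\mathcal E^{\otimes N}$.

Let $Q_k$ be the qubit that occupies the system during contact $k$. A run takes an input state $\psi$ of $Q_1\dots Q_N$. For $k=1,\dots,N$ in turn, it applies $W$ to $Q_{k-1}Q_k$ (if $k\ge2$) and then $\mathcal E$ to $Q_k$. Write $\mathcal G_N(\psi)$ for the QFI of the output and $\mathcal G_N^{\rm opt}$ for its maximum over $\psi$. Single-qubit rotations about $z$, including the free evolution, commute with the whole process and leave $\mathcal G_N$ unchanged.

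Reference [2] studies the optimal steady-state QFI $\mathcal F^{\rm opt}_{N,b}$ of $N$ successive ancillas prepared in blocks of size $b$. The two quantities differ only by boundary terms:

$$\mathcal F^{\rm opt}_{b,b}\ge\mathcal F^g+\mathcal G^{\rm opt}_{b-1},\qquad
\mathcal F^{\rm opt}_{N,b}\le\mathcal F^g+\mathcal G^{\rm opt}_N .\tag{10}$$

For the first inequality, use the block $\psi\otimes|g\rangle\langle g|$. The steady state is then the diagonal state $\mathcal E(|g\rangle\langle g|)$. The first ancilla carries it away, which yields $\mathcal F^g$, and its only effect on $\psi$ is a $z$-rotation determined by its energy.

For the second, note that the unmeasured neighbours $Q_0$ and $Q_{N+1}$ act on the measured qubits only through their energies. Reveal their initial energies, whose distribution does not depend on $T$. Reveal also the energy of $Q_0$ after its contact, which contributes at most $\mathcal F^g$. Conditional on these data, what remains is a run of length $N$ up to known $z$-rotations. Its input is separable if the stream is.

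### B. Optimal ancilla states for large blocks

Let $\rho_x=(1-x)|g\rangle\langle g|+x|e\rangle\langle e|$. The coherent information of one contact with this input is

$$I=S\big(\mathcal E(\rho_x)\big)-S\big((\mathcal E\otimes\mathrm{id})(|\phi\rangle\langle\phi|)\big)
=h(p+\eta x)-H\big((1-x)p,\;xq,\;\nu_+,\;\nu_-\big).\tag{11}$$

Here $S$, $H$ and $h$ are the von Neumann, Shannon and binary entropies in bits. The numbers $\nu_\pm$ are the roots of $\nu^2-[(1-x)u+xv]\nu+x(1-x)pq=0$.

For a graph with adjacency bits $a_{jk}$, define the graph state

$$|\psi_a\rangle=\prod_{j<k}\mathrm{CZ}_{jk}^{\,a_{jk}}\left(\sqrt{1-x}\,|g\rangle+\sqrt x\,|e\rangle\right)^{\otimes N}.\tag{12}$$

If $x=0$, ground-state qubits already attain $N\mathcal F^\star$. The other case is our main result.

**Result 2.** *Fix $\bar n$ and $\gamma\tau_{SE}$ with $x>0$, and fix a full exchange. There are constants $C,c,\kappa>0$, independent of $N$, such that the following hold for all $N$.*

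*(a) If $I>0$, the average over uniformly random graphs satisfies*

$$0\le N\mathcal F^\star-\mathbb E_a\,\mathcal G_N(\psi_a)\le Ce^{-cN}.\tag{13}$$

*(b) If $I<0$, every input satisfies $\mathcal G_N(\psi)\le N(\mathcal F^\star-\kappa)$.*

*(c) For any value of $I$, every fully separable input satisfies $\mathcal G_N(\psi)\le N(\mathcal F^\star-\kappa)$.*

Part (a) is proved in Appendix B, and parts (b) and (c) in Appendix C. By Markov's inequality, all but an exponentially small fraction of graphs come exponentially close to the limit in (a).

For $I>0$, Eqs. (10) and (13) solve the optimisation problem of Ref. [2] in the limit of large blocks:

$$\lim_{b\to\infty}\frac{\mathcal F^{\rm opt}_{b,b}}{b}=\mathcal F^\star .\tag{14}$$

Partial exchange, larger ancillas and feedback cannot improve on this rate. By (c), all sufficiently large blocks must be entangled to be optimal. The absence of an entanglement advantage at $b=2$ is therefore a finite-size effect in this region.

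The proofs show where the threshold comes from. To reach $\mathcal F^\star$, each qubit must enter the bath in the mixed state $\rho_x$, nearly uncorrelated with what the bath has recorded so far. The bath then gains the second entropy in Eq. (11) at every contact. For a pure input this gain must be matched by the outgoing qubits, which can each carry at most the first entropy in Eq. (11).

### C. Size of the advantage

At fixed $\Gamma$ and $\bar n\to\infty$, Eq. (11) becomes

$$I\to1-2h\!\left(\frac{1-e^{-\Gamma/2}}2\right),\tag{15}$$

which is positive for $\Gamma<\Gamma_c\approx0.497$. In this range graph states exceed ground-state ancillas by the factor $(1+e^\Gamma)/2$, which approaches $1.32$ at the threshold. Their rate there approaches $0.767\,\bar n^2\mathcal F^{\rm th}$. This is 18% more than ground-state ancillas give at their own best waiting time.

The table evaluates Eqs. (6), (7) and (11) at $\bar n=10$, the example of Ref. [2]. Fisher informations are in units of $\mathcal F^{\rm th}$.

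| $\Gamma$ | $\mathcal F^g$ | $\mathcal F^e$ | $J$ | $x$ | $I$ | $\mathcal F^\star$ | Qubit stream attaining $\mathcal F^\star$ under full exchange |
|---|---|---|---|---|---|---|---|
| 0.04 | 8.88 | 8.06 | 0.68 | 0 | 0 | 8.88 | ground state |
| 0.48 | 67.1 | 59.1 | 62.7 | 0.451 | 0.02 | 82.7 | graph states |
| 1.60 | 55.8 | 40.8 | 227 | 0.488 | −0.70 | 143 | none |

After optimising the waiting time, Ref. [2] reports $77.3$ for the best single ancilla under exchange, and $71.8$ per ancilla for the $ZZ$ interaction. The second row exceeds both, using the same qubit ancillas and the same exchange interaction.

## V. Conclusion

We have found the exact limit $\mathcal F^\star$ on the information per collision, and identified three regimes for qubit ancillas under a full exchange. For $J\le vD$, the ground state is optimal among all protocols. For $J>vD$ and $I>0$, entanglement is necessary to reach the limit, and graph states reach it. For $J>vD$ and $I<0$, no input state reaches it, although two-qubit ancillas do.

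We have not decided the borderline case $x>0$, $I=0$. For $I<0$ we have not found the best qubit rate, and our converse does not cover qubit interactions other than a full exchange. The measurement that achieves Eq. (13) is collective, and we do not know whether it can be implemented efficiently.

## Appendix A: Limit for arbitrary interactions

**Dilation.** Let $E$ have the orthonormal basis $|0\rangle,|1\rangle,|{\uparrow}\rangle,|{\downarrow}\rangle$. For angles $\alpha,\beta$ put $|\alpha\rangle=\cos\alpha|0\rangle+\sin\alpha|1\rangle$, and define $|\beta\rangle$ likewise. The isometry

$$V|g\rangle=\sqrt u\,|g\rangle|\alpha\rangle+\sqrt p\,|e\rangle|{\uparrow}\rangle,\qquad
V|e\rangle=\sqrt v\,|e\rangle|\beta\rangle+\sqrt q\,|g\rangle|{\downarrow}\rangle\tag{A1}$$

dilates $\mathcal E$ when $\vartheta=\beta-\alpha\in(0,\pi/2)$ is defined by

$$(\sqrt\eta,\sqrt{pq})=\sqrt{uv}\,(\cos\vartheta,\sin\vartheta).$$

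We have $\dot\vartheta>0$, because $\tan^2\vartheta=[1-(2\bar n+1)^{-2}]\sinh^2(\Gamma/2)$. Computing the squared speed of this planar curve in Cartesian and in polar coordinates gives

$$4uv\dot\vartheta^2=\frac{\dot\eta^2}{\eta}+\dot p^2\Big(\frac qp-\frac vu\Big)+\dot q^2\Big(\frac pq-\frac uv\Big)=J+(u-v)D.\tag{A2}$$

The two vectors in (A1) are real, normalised, and lie in fixed orthogonal subspaces. Hence

$$V^\dagger\dot V=0,\qquad 4\dot V^\dagger\dot V=\operatorname{diag}\big(\mathcal F^g+4u\dot\alpha^2,\ \mathcal F^e+4v\dot\beta^2\big).\tag{A3}$$

We are free to choose $2\dot\alpha=-\sqrt J\,x/u$. The first entry is then $\mathcal F^\star$.

If $x=0$, the second entry is $\mathcal F^e+[J+(u-v)D]/u$. This is at most $\mathcal F^g=\mathcal F^\star$, since $J\le vD$.

If $x>0$, put $y=(1-x)u+xv$. Equation (7) says that $y^2=uv[1+(u-v)D/J]$. By (A2), $2\dot\vartheta=\sqrt J\,y/(uv)$, and so $2\dot\beta=\sqrt J(1-x)/v$. The identity $y^2-uv=(u-v)[u(1-x)^2-vx^2]$ now gives

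$$D=J\left[\frac{(1-x)^2}v-\frac{x^2}u\right].$$

Thus both entries in (A3) equal $\mathcal F^\star$.

**Upper bound.** Purify a run, using a fresh copy $E_k$ of $E$ for contact $k$, and call the final vector $\Psi$. Then $\dot\Psi=\sum_k\Psi_k$, where $\Psi_k$ has $\dot V$ in place of $V$ at contact $k$. For $j<k$, all isometries after contact $k$ cancel in $\langle\Psi_j|\Psi_k\rangle$, and contact $k$ contributes $V^\dagger\dot V=0$. Therefore

$$4\|\dot\Psi\|^2\le N\mathcal F^\star,\qquad\text{with equality if }x>0.\tag{A4}$$

Equation (4) gives the bound. A $T$-dependent initial state, optimally purified, adds one more orthogonal term to $\dot\Psi$, which contributes its QFI.

**Attainability.** Ground-state ancillas give $N\mathcal F^g$, which equals $N\mathcal F^\star$ exactly when $x=0$. For $x>0$, let

$$\Phi=V\phi=\sqrt{(1-x)u}\,|gg\rangle|\alpha\rangle+\sqrt{xv}\,|ee\rangle|\beta\rangle+\sqrt{(1-x)p}\,|eg\rangle|{\uparrow}\rangle+\sqrt{xq}\,|ge\rangle|{\downarrow}\rangle .\tag{A5}$$

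Let $M$ be the invertible matrix with rows $\sqrt{(1-x)u}\,(\cos\alpha,\sin\alpha)$ and $\sqrt{xv}\,(\cos\beta,\sin\beta)$. The off-diagonal entries of $M^{T}\dot M$ differ by $(1-x)u\dot\alpha+xv\dot\beta=0$. Hence $M^T\dot M$ is symmetric, and so is $\dot MM^{-1}$.

Define a Hermitian operator $\Lambda$ on $QR$ as $2\dot MM^{-1}$ on the span of $|gg\rangle,|ee\rangle$, as $\dot p/p$ on $|eg\rangle$, and as $\dot q/q$ on $|ge\rangle$. Then

$$2\dot V\phi=\Lambda\Phi,\qquad \Lambda=\Lambda_0+\lambda X,\qquad X=|gg\rangle\langle ee|+|ee\rangle\langle gg|,\tag{A6}$$

with $\Lambda_0$ diagonal. By Eqs. (4) and (A4), the state $(\mathcal E\otimes\mathrm{id})(|\phi\rangle\langle\phi|)$ has QFI $\mathcal F^\star$. The protocol of Result 1 produces $N$ independent copies of it, which completes the proof. ∎

For later use, note that $\lambda\ne0$. Otherwise the first row of $\dot M$ would be parallel to the first row of $M$, contradicting $\dot\alpha\neq0$.

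## Appendix B: Graph states attain the limit for $I>0$

We first show that the bath cannot distinguish a typical graph state from $\rho_x^{\otimes N}$. This is a decoupling argument of the kind used for the quantum capacity [16], with random phases as in Ref. [17]. We then turn it into a measurement.

Let $\mathbb V$ be the isometry of the run, built from $V$ and $W$. Let $\rho_Q=\mathcal E(\rho_x)$ and $\rho_E$ be the marginals of $\Phi$, so that $I=S(\rho_Q)-S(\rho_E)$.

**Random phases.** Since $z$-rotations do not affect $\mathcal G_N$, we may replace $\psi_a$ by

$$\psi=\sum_{z\in\{0,1\}^N}\chi(z)\sqrt{P(z)}\,|z\rangle,\qquad \chi(z)=i^{\sum_kl_kz_k}(-1)^{\sum_{j<k}a_{jk}z_jz_k}.$$

Here $0,1$ stand for $g,e$, the distribution $P$ is the diagonal of $\rho_x^{\otimes N}$, and the $l_k\in\{0,1,2,3\}$ are independent and uniform.

For $z\ne z'$, the variables $\chi(z)\bar\chi(z')$ have mean zero and are orthonormal. To see the latter, suppose that $\mathbb E\,\chi(z)\chi(w)\bar\chi(z')\bar\chi(w')\ne0$. The average over $l$ forces $z+w=z'+w'$. Thus all four strings agree wherever $z$ and $w$ agree, and elsewhere $w=1-z$ and $w'=1-z'$. For two positions $j,k$ of the second kind, $z_jz_k+w_jw_k$ is the indicator of $z_j=z_k$. The average over $a_{jk}$ forces this indicator to be the same for $z'$. Hence $\{z,w\}=\{z',w'\}$, which is the required orthogonality.

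**Average marginals.** Put $\Psi=\mathbb V\psi$. The average input is $\rho_x^{\otimes N}$. With this input the state of the qubits stays diagonal, so their output is $\rho_Q^{\otimes N}$.

The gate $W$ before contact $k$ is a unitary on $Q_{k-1}$ controlled by the energy of $Q_k$. With the average input it therefore leaves $Q_k$ in the state $\rho_x$, uncorrelated with $E_1\dots E_{k-1}$. By induction, the bath marginal $\Psi_E$ has average $\rho_E^{\otimes N}$.

**Decoupling.** Take typical projectors $\Pi_Q$ and $\Pi_E$ of these two product states, with

$$\Pi_Q\rho_Q^{\otimes N}\Pi_Q\le2^{-N[S(\rho_Q)-I/4]},\qquad \operatorname{tr}\Pi_E\le2^{N[S(\rho_E)+I/4]}.$$

By Hoeffding's inequality, the sum $\varepsilon_N$ of the weights they discard is exponentially small in $N$. Write $\tilde\Psi=\Pi_Q\Pi_E\Psi=\sum_z\chi(z)|t_z\rangle$, with non-random vectors $t_z$. Then $\mathbb E\|\Psi-\tilde\Psi\|^2\le\varepsilon_N$.

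Let $B_z=\operatorname{tr}_E|t_z\rangle\langle t_z|$, so that $\sum_zB_z\le\Pi_Q\rho_Q^{\otimes N}\Pi_Q$. Orthonormality gives

$$\mathbb E\|\tilde\Psi_E-\mathbb E\tilde\Psi_E\|_2^2=\sum_{z\ne z'}\big\|\operatorname{tr}_Q|t_z\rangle\langle t_{z'}|\big\|_2^2=\sum_{z\neq z'}\operatorname{tr}B_zB_{z'}\le2^{-N[S(\rho_Q)-I/4]}.$$

On the range of $\Pi_E$ we have $\|\cdot\|_1\le\sqrt{\operatorname{tr}\Pi_E}\,\|\cdot\|_2$. Also $\|\Psi_E-\tilde\Psi_E\|_1\le2\|\Psi-\tilde\Psi\|$. Hence

$$\mathbb E\|\Psi_E-\rho_E^{\otimes N}\|_1\le2^{-NI/4}+4\sqrt{\varepsilon_N}.\tag{B1}$$

**The measurement.** The vector $\Phi$ has Schmidt rank four between $QR$ and $E$. So there is an operator $A$ on $E$ with $A\Phi=\Lambda\Phi$. Since $\phi$ has Schmidt rank two, (A6) implies $AV=2\dot V$. Nothing acts on $E_k$ after contact $k$, and therefore $2\dot\Psi=\sum_kA_k\Psi$.

By Uhlmann's theorem and the Fuchs–van de Graaf inequality, there is an isometry $U:Q^N\to(QR)^N$ with

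$$\|U\Psi-\Phi^{\otimes N}\|^2\le\|\Psi_E-\rho_E^{\otimes N}\|_1 .$$

Choose the observable $L=U^\dagger\big(\sum_k\Lambda_k\big)U$ on the outgoing qubits. Each $\Lambda_k-A_k$ annihilates $\Phi^{\otimes N}$, so

$$L\Psi-2\dot\Psi=U^\dagger\sum_k(\Lambda_k-A_k)\,(U\Psi-\Phi^{\otimes N}).$$

Equations (4) and (A4) now give

$$N\mathcal F^\star-\mathcal G_N(\psi)\le N^2(\|\Lambda\|+\|A\|)^2\,\|\Psi_E-\rho_E^{\otimes N}\|_1 .\tag{B2}$$

Averaging and using (B1) proves Result 2(a). ∎

## Appendix C: Gaps for $I<0$ and for separable streams

The QFI is convex, so we may take $\psi$ pure in (b), and a pure product state in (c). Both parts follow from one inequality, (C2) below. To derive it we split off a little dephasing from each contact.

**A less noisy run.** Fix $\mu$ with $\cos\vartheta<\mu<1$. Let $V'$ be the isometry (A1) with $\beta$ replaced by $\beta'$, where $\cos(\beta'-\alpha)=\mu^{-1}\cos\vartheta$. The vectors $|\alpha\rangle,|\beta'\rangle,|{\uparrow}\rangle,|{\downarrow}\rangle$ are linearly independent.

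The map $\mathcal E$ equals the channel of $V'$ followed by $Z^s$, where $Z$ is the Pauli operator and $s\in\{0,1\}$ has probability $\pi_s=[1+(-1)^s\mu]/2$. Since $V$ is a minimal dilation, there is an isometry $Y$ on the bath with

$$YV=\sum_s\sqrt{\pi_s}\,Z^sV'\otimes|s\rangle .$$

Let $\Psi'$ be the output of the run on $\psi$ with $V'$ in place of $V$. In that run, let $\omega_k$ be the joint state of $Q_k$ and $E_{<k}=E_1\dots E_{k-1}$ immediately before contact $k$. Define

$$\delta_k=\tfrac12\big\|\omega_k-\rho_x\otimes\operatorname{tr}_{Q_k}\omega_k\big\|_1,\qquad \bar\delta=\frac1N\sum_k\delta_k .\tag{C1}$$

We claim that there is a constant $c_\mu>0$, independent of $N$ and $\psi$, such that

$$N\mathcal F^\star-\mathcal G_N(\psi)\ge c_\mu\sum_k\delta_k^2\ge c_\mu N\bar\delta^{\,2}.\tag{C2}$$

**Proof of (C2).** For an operator $O$ on $QR$, define $V'_O:Q\to QE$ by $V'_O\phi=OV'\phi$. This determines $V'_O$ uniquely, because $0<x<1$. Let $\Psi'_k[O]$ be the vector $\Psi'$ with $V'_O$ in place of $V'$ at contact $k$. Since $Z^s\Lambda Z^s=\Lambda_0+(-1)^s\lambda X$, Eq. (A6) gives

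$$2Y\dot V=\sum_s\sqrt{\pi_s}\,Z^s\big[V'_{\Lambda_0}+(-1)^s\lambda V'_X\big]\otimes|s\rangle .$$

Let $L$ attain the minimum in Eq. (4) for the true run, and apply $Y^{\otimes N}$ to $L\Psi-2\dot\Psi$. Each $Z^{s_k}$ commutes with the diagonal gate $W$ and can be moved to the end of the run. Writing $Z^{\mathbf s}=\bigotimes_kZ^{s_k}$, we obtain from (4) and (A4)

$$N\mathcal F^\star-\mathcal G_N(\psi)=\mathbb E_{\mathbf s}\Big\|Z^{\mathbf s}LZ^{\mathbf s}\Psi'-\sum_k\big(\Psi'_k[\Lambda_0]+(-1)^{s_k}\lambda\Psi'_k[X]\big)\Big\|^2,$$

where the $s_k$ are independent with law $\pi$.

The functions $w_k(\mathbf s)=[(-1)^{s_k}-\mu]/\sqrt{1-\mu^2}$ have mean zero and are orthonormal. Bessel's inequality therefore yields

$$N\mathcal F^\star-\mathcal G_N(\psi)\ge\sum_k\|\zeta_k\|^2,\qquad \zeta_k=L_k\Psi'-\lambda\sqrt{1-\mu^2}\,\Psi'_k[X].\tag{C3}$$

Here $L_k=\mathbb E_{\mathbf s}[w_kZ^{\mathbf s}LZ^{\mathbf s}]$ is Hermitian and acts only on the qubits.

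Trace $|\zeta_k\rangle\langle\Psi'|$ over all the qubits and over $E_{k+1}\dots E_N$. The result has trace norm at most $\|\zeta_k\|$. The term containing $L_k$ gives a Hermitian operator, because $L_k$ acts only on traced systems. In the other term the isometries after contact $k$ cancel, leaving a multiple of $T_k=\operatorname{tr}_{Q_k}(V'_X\omega_kV'^\dagger)$. Taking anti-Hermitian parts eliminates $L_k$:

$$|\lambda|\sqrt{1-\mu^2}\,\|T_k-T_k^\dagger\|_1\le2\|\zeta_k\| .\tag{C4}$$

It remains to compute $T_k$. With $r=\sqrt{x/(1-x)}$, Eq. (A5) applied to $V'$ gives

$$V'_X|g\rangle=r\sqrt v\,|g\rangle|\beta'\rangle,\qquad V'_X|e\rangle=r^{-1}\sqrt u\,|e\rangle|\alpha\rangle .$$

Write $\omega_k=\sum_{i,j}|i\rangle\langle j|\otimes\omega_{ij}$. Then

$$\begin{aligned}T_k-T_k^\dagger=\Big[&\sqrt{uv}\,|\beta'\rangle\langle\alpha|\otimes(r\omega_{gg}-r^{-1}\omega_{ee})+r\sqrt{vq}\,|\beta'\rangle\langle{\downarrow}|\otimes\omega_{ge}\\&+r^{-1}\sqrt{up}\,|\alpha\rangle\langle{\uparrow}|\otimes\omega_{eg}\Big]-\mathrm{h.c.}\end{aligned}$$

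Take matrix elements in the basis dual to $|\alpha\rangle,|\beta'\rangle,|{\uparrow}\rangle,|{\downarrow}\rangle$. This bounds both $\|x\omega_{gg}-(1-x)\omega_{ee}\|_1$ and $\|\omega_{ge}\|_1$ by a constant times $\|T_k-T_k^\dagger\|_1$. The constant depends only on $\bar n$, $\gamma\tau_{SE}$ and $\mu$.

The operator inside the norm in (C1) has diagonal blocks $\pm[x\omega_{gg}-(1-x)\omega_{ee}]$ and off-diagonal blocks $\omega_{ge}$ and $\omega_{ge}^\dagger$. Since $\lambda\ne0$, Eq. (C4) therefore bounds $\delta_k$ by a constant times $\|\zeta_k\|$. Together with (C3), this proves (C2).

**Proof of Result 2(b).** Let $\rho_E'=\operatorname{tr}_QV'\rho_xV'^\dagger$ and $I'=h(p+\eta x)-S(\rho'_E)$. As $\mu\to1$ we have $I'\to I<0$, so we can fix $\mu$ with $I'<0$.

We use the Alicki–Fannes–Winter inequality [18]. If two bipartite states are at trace distance at most $\delta\le1$ and the first system has dimension at most four, then their entropies of the first system conditional on the second differ by at most

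$$f(\delta)=4\delta+(1+\delta)\,h\!\left(\frac{\delta}{1+\delta}\right).$$

The function $f$ is continuous, increasing and concave, and $f(0)=0$.

In $\Psi'$, the state of $E_kE_{<k}$ is $\operatorname{tr}_{Q_k}V'\omega_kV'^\dagger$. It lies within $\delta_k$ of a product state with first factor $\rho_E'$. The chain rule gives

$$S(E_1\dots E_N)=\sum_kS(E_k|E_{<k})\ge NS(\rho'_E)-\sum_kf(\delta_k).$$

The final excited population of $Q_k$ lies within $\delta_k$ of $p+\eta x$. Entropy is subadditive and does not decrease under dephasing, so

$$S(Q_1\dots Q_N)\le Nh(p+\eta x)+\sum_kf(\delta_k).$$

The two left-hand sides are equal because $\Psi'$ is pure. By concavity, $2f(\bar\delta)\ge|I'|$. Thus $\bar\delta$ is bounded below by a positive number independent of $N$ and $\psi$, and (C2) gives the claim. ∎

**Proof of Result 2(c).** Fix any admissible $\mu$, let $\psi$ be a pure product state, and put $\xi=\min\{x,1-x\}>0$. Every pure state has overlap at most $1-\xi$ with $\rho_x$. Since $\omega_1$ is pure, $\delta_1\ge\xi$.

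For $k\ge2$, the register $E_{k-1}$ is found in $|{\uparrow}\rangle$ with probability $P_k\ge p(1-x-\delta_{k-1})$. In that event $Q_{k-1}$ is excited. The gate $W$ then only rotates $Q_k$, which enters its contact in some pure state $|\varphi\rangle$.

The projector $|\varphi\rangle\langle\varphi|\otimes|{\uparrow}\rangle\langle{\uparrow}|$ has expectation $P_k$ in $\omega_k$, and at most $(1-\xi)P_k$ in $\rho_x\otimes\operatorname{tr}_{Q_k}\omega_k$. Hence $\delta_k\ge\xi P_k$. Setting $\delta_0=0$, we get

$$\delta_k+\delta_{k-1}\ge\xi p(1-x)\qquad\text{for all }k\ge1.$$

Summing gives $\bar\delta\ge\xi p(1-x)/2$, and (C2) gives the claim. ∎
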